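\documentclass[12pt,amsmath,amssymb]{revtex4}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Nonlinear Structure Formation in Nonlocal Newtonian Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chicone and Mashhoon found numerically that a spherical overdensity in nonlocal Newtonian cosmology grows while its density contrast falls off slowly with radius. We prove this for the exact nonlinear and nonlocal dust equations on all of space, for any initial amplitude and a class of kernels that includes both of theirs. For Gaussian initial data, the contrast decreases strictly with radius, but never faster than a Gaussian whose width is an explicit function of the scale factor and the central contrast. We bound the central growth from both sides and determine the far field, which decays as $r^{-6}$. The evolution ends in finite time, without prior shell crossing, in a collapse at the center alone that leaves an $r^{-12/7}$ cusp. The slow decrease does not require a violation of Newton's shell theorem.
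\end{abstract}

\maketitle

\section{Introduction}

In the nonlocal extension of general relativity due to Hehl and Mashhoon, the gravitational field retains a memory of its past, and this memory acts as dark matter would~\cite{HM,Book}. In the Newtonian regime, the source in Poisson's equation is supplemented by the convolution of the baryonic density with a positive kernel. Chicone and Mashhoon based a cosmological dust model on this equation~\cite{CM1} and asked in Ref.~\cite{CM2} what becomes of a Gaussian overdensity present at decoupling. They integrated the equations numerically on a finite radial interval for several parameter values. The density contrast grew at the center and diminished slowly away from it, which they explained heuristically by the failure of Newton's shell theorem. Their analytic results on this problem concern either the local theory or perturbations so wide that the convolution can be replaced by a multiplication.

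Later work has treated the distribution of effective dark matter~\cite{RM}, cosmological perturbations in the local limit of the theory~\cite{Tab} and horizon effects in the Newtonian model~\cite{Moti}. We know of no rigorous treatment of the nonlinear nonlocal problem. The closest studies concern Yukawa modifications of gravity and are also numerical. Martino, Stabenau and Sheth followed the coupled shells of a top hat~\cite{MSS}. Martino and Sheth found a central peak or an outer ridge, according to the sign of the modification~\cite{MS}. G\'omez and Cervantes-Cota checked in examples that Gaussian data avoid shell crossing until turnaround~\cite{GC}.

More is known in local gravity. There the shells decouple, and the profile can be read off from the Lema\^{\i}tre--Tolman--Bondi solutions, in which a clump may persist or turn into a void~\cite{MH,Sus}. Penston found the $r^{-12/7}$ cusp of cold collapse~\cite{Pen}, Bertschinger and Jain obtained a collapse theorem from the Raychaudhuri equation~\cite{BJ}, and Liu has treated nonlinear instability in certain models with pressure~\cite{Liu}. In nonlocal gravity every shell acts on every other, and we must proceed without explicit solutions.

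The purpose of this paper is to prove the numerical finding of Ref.~\cite{CM2}, make it quantitative and follow the solution until it becomes singular. Let the initial contrast be $\delta\exp(-r^2/2w^2)$, with arbitrary $\delta,w>0$. Denote the later contrast by $\D(t,r)$, its central value by $\D_c(t)$ and the factor by which the universe has expanded by $\A(t)$. Our main result is that, for $r>0$ and as long as the solution exists,
\begin{equation}\label{main}
0<-\frac{\partial\ln\D}{\partial r}\le\frac{r}{W^2(t)}\,,\qquad
W(t):=w\,\A(t)\left(\frac{1+\delta}{1+\D_c(t)}\right)^{5/6}.
\end{equation}
This is proved in Section III for a wider class of data, together with the far-field law. The central growth is estimated in Section IV, and the collapse is described in Section V.

\section{Nonlocal Cosmological Model}

The model of Ref.~\cite{CM2} consists of dust of density $\rho$ moving in a potential $\Phi$ such that
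\begin{equation}
\nabla^2\Phi=4\pi G(\rho+\rho_D)\,,\qquad \rho_D=\alpha(t)\,p*\rho\,,\qquad \alpha=\tilde\alpha_0A^{-\varpi}\,.
\end{equation}
Here $A(t)$ is the scale factor, equal to unity today, $\tilde\alpha_0$ and $\varpi$ are positive constants, and the asterisk denotes convolution in $\mathbb R^3$. We assume that $p(r)$ is positive, continuous and strictly decreasing for $r>0$, with
\begin{equation}\label{ker}
\int p\,d^3x=1\,,\qquad p(r)\le C\,r^{-2}e^{-\nu r}
\end{equation}
for some $C,\nu>0$. The two reciprocal kernels of Ref.~\cite{CM2},
\begin{equation}\label{p12}
p_1\propto\frac{1+\mu_0(a_0+r)}{r(a_0+r)}\,e^{-\mu_0r}\,,\qquad
p_2\propto\frac{1+\mu_0(a_0+r)}{(a_0+r)^2}\,e^{-\mu_0r}\,,
\end{equation}
qualify for all $a_0\ge0$ and $\mu_0>0$. So does a positive Yukawa kernel.

The homogeneous background has density $\bar\rho=\rho_0/A^3$ and Hubble parameter $H=\dot A/A$, where
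\begin{equation}\label{bg}
H^2=\frac{8\pi G\bar\rho}{3}\Big(1+\frac{\alpha}{\varpi+1}\Big)\,,\qquad
\dot H+H^2=-\frac{\Gamma}{3}\,,\qquad \Gamma:=4\pi G\bar\rho\,(1+\alpha)\,.
\end{equation}
We write $\Gamma=\frac32\,\mathbb I\,H^2$, so that $1\le\mathbb I\le\varpi+1$. As $t\to\infty$, $A/t^{2/3}$ tends to a positive constant.

\subsection{Spherically Symmetric Dust}

Let $\av f(r)=3\int_0^1f(yr)\,y^2dy$ be the mean of a radial function over the ball of radius $r$. With $v$ the radial velocity, the equations of motion are
\begin{equation}\label{EP}
\rho_t+r^{-2}(r^2\rho v)_r=0\,,\qquad v_t+vv_r=-\frac{4\pi G}{3}\,r\,\av{\rho+\rho_D}\,.
\end{equation}
Subscripts $t$ and $r$ indicate partial derivatives, an overdot means $\partial_t+v\partial_r$, and the subscript $c$ marks values at the center. We introduce the density contrast, the convergence relative to the Hubble flow and the shear,
\begin{equation}
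\D=\frac{\rho}{\bar\rho}-1\,,\qquad \eta=3H-v_r-\frac{2v}{r}\,,\qquad\sigma=v_r-\frac vr\,.
\end{equation}
These definitions imply
\begin{equation}\label{kin}
\frac vr=H-\frac{\eta+\sigma}{3}\,,\quad v_r=H-\frac{\eta-2\sigma}{3}\,,\quad
\eta+\sigma=\av\eta\,,\quad \sigma_r=-\eta_r-\frac{3\sigma}{r}\,.
\end{equation}
The continuity equation and the divergence of Euler's equation become
\begin{equation}\label{sys}
\dot\D=(1+\D)\,\eta\,,\qquad \dot\eta=-2H\eta+\tfrac13\eta^2+\tfrac23\sigma^2+g\,,
\end{equation}
where $g:=4\pi G\bar\rho\,(\D+\alpha\,p*\D)$.

\subsection{Initial Data}

At the initial epoch $t_{in}$ we take $\D=\D_{in}(r)$ and $\eta=\beta\,\D_{in}(r)$, where $\beta\ge0$ is a constant. Throughout, $\D_{in}$ is a nonincreasing $C^1$ function with bounded derivative such that $\D_{in}(0)=\delta>0$ and $r^6\D_{in}\to0$ at infinity. We say that the data have \emph{width} $w$ if, in addition,
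\begin{equation}\label{width}
-\frac{d\D_{in}}{dr}\le\frac{r}{w^2}\,\D_{in}\,.
\end{equation}
The data of Ref.~\cite{CM2} are Gaussians, for which equality holds, with $\beta=0$.

Put $\A=A(t)/A(t_{in})$ and let $S(t,\ell)$ be the radius of the shell that starts at $r=\ell$. Appendix~\ref{app} shows that there is a unique solution on a maximal interval $[t_{in},t_*)$, and that $\rho$ is unbounded if $t_*<\infty$. On any $[t_{in},t_1]$ with $t_1<t_*$, $\partial S/\partial\ell$ lies between positive constants. The functions $\D$, $\eta$, $\sigma$ and their radial derivatives are bounded and continuous there, and Eq.~\eqref{sys} may be differentiated in $r$. Finally, $\D\to0$, $\eta\to0$ and $S/\ell\to\A$ as $\ell\to\infty$.

Let $\LL f:=\ddot f+2H\dot f$. The linear growth factor $\G(t)$ of an infinitely wide perturbation is defined by
\begin{equation}
\LL\G=\Gamma\G\,,\qquad \G(t_{in})=1\,,\qquad\dot\G(t_{in})=\beta\,.
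\end{equation}
It is a combination of the two hypergeometric modes found in Ref.~\cite{CM2}. We will also use the integrated form of $\LL$,
\begin{equation}\label{int}
A^2(t)\dot f(t)=A^2(t_{in})\dot f(t_{in})+\int_{t_{in}}^tA^2\,\LL f\,dt'\,.
\end{equation}
Together with Gronwall's inequality, it shows that if $\LL f\le\Gamma f$ and $f,\dot f\le0$ initially, then $f,\dot f\le0$ afterwards. Below, $C$ and $c$ stand for positive constants that may change from line to line.

\subsection{Properties of the Kernel}

We need three reflection inequalities, which belong to the classical theory of symmetric unimodal functions~\cite{And}. Fix a unit vector $\mathbf n$. If $f$ is radial, bounded and Lipschitz, then $(p*f)_r=\K f_r$, where
\begin{equation}
(\K u)(r):=\int p(|r\mathbf n-\mathbf y|)\,u(|\mathbf y|)\,\frac{\mathbf n\cdot\mathbf y}{|\mathbf y|}\,d^3y\,.
\end{equation}
Pair each $\mathbf y$ with its mirror image in the plane $\mathbf n\cdot\mathbf y=0$. The member with $\mathbf n\cdot\mathbf y>0$ is closer to $r\mathbf n$ and has the larger value of $p$. Hence, for $r>0$,
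\begin{equation}\label{K1}
u\ge0\ \Rightarrow\ \K u\ge0\,,\qquad \K1\le1\,,
\end{equation}
and $\K u>0$ if $u\ge0$ is continuous and not identically zero.

Now let $f\ge0$ be bounded and nonincreasing. With $\mathbf z=r\mathbf n-\mathbf y$, the same pairing applied to $\mathbf z$ gives
\begin{equation}\label{K2}
r\,(p*f)-\K(rf)=\int(\mathbf n\cdot\mathbf z)\,p(|\mathbf z|)\,f(|r\mathbf n-\mathbf z|)\,d^3z\ge0\,.
\end{equation}
Moreover, among balls of a given radius, the one centered at the origin has the largest integral of $f$. Averaging over the centers with weight $p$, we obtain
\begin{equation}\label{K3}
0\le\av{p*f}\le\av f\,.
\end{equation}

\section{Radial Profile of the Density Contrast}

In this section we work on an arbitrary interval $[t_{in},t_1]$ with $t_1<t_*$, and constants may depend on $t_1$. The following observation will be used twice. Suppose that $E(t,r)$ and $F(t,r)$ are bounded below and initially nonnegative, and that for $r>0$
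\begin{equation}\label{sign}
\dot E\ge b_1E-C\N\,,\quad\dot F\ge b_2F-C\N\,,\quad \N(t):=\sup_r\max(-E,-F,0)\,,
\end{equation}
where $b_1$ and $b_2$ are bounded functions. Integration along each shell gives $\N(t)\le C\int_{t_{in}}^t\N\,dt'$. Thus $\N=0$ by Gronwall's inequality; that is, $E$ and $F$ remain nonnegative.

\subsection{Monotonicity}

We differentiate Eq.~\eqref{sys} using $(f_r)^{\displaystyle\cdot}=(\dot f)_r-v_rf_r$ and Eq.~\eqref{kin}. The result is
\begin{equation}\label{grad}
(\D_r)^{\displaystyle\cdot}=(\eta-v_r)\,\D_r+(1+\D)\,\eta_r\,,\qquad
(\eta_r)^{\displaystyle\cdot}=-3v_r\,\eta_r+g_r-\frac{4\sigma^2}{r}\,,
\end{equation}
where $g_r=4\pi G\bar\rho\,(\D_r+\alpha\K\D_r)$. Although $\sigma^2$ is not monotonic in $r$, its gradient is a multiple of $\eta_r$ plus a term of definite sign. By Eq.~\eqref{K1}, the functions $E=-\D_r$ and $F=-\eta_r$ satisfy Eq.~\eqref{sign}. Therefore $\D_r\le0$ and $\eta_r\le0$.

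Since $\D$ and $\eta$ vanish at infinity, they are nonnegative. Hence $\D_c\ge\delta$, so that $\D$ is never constant in $r$ and $\K\D_r<0$ for every $r>0$. The second equation in display~\eqref{grad} now makes $\eta_r$ strictly negative, and the first does the same for $\D_r$. \emph{Thus, for $t_{in}<t<t_*$ and $r>0$,}
\begin{equation}\label{mono}
\D>0\,,\qquad\D_r<0\,,\qquad\eta>0\,,\qquad\eta_r<0\,.
\end{equation}
\emph{The contrast decreases strictly with radius and grows strictly along every shell.} It also follows that $\sigma\ge0$, $\eta+\sigma\le\eta_c$ and $v<Hr$. The density is greatest at the center, so shells cannot cross while the central density is finite.

The monotonicity of the kernel cannot be dispensed with. Suppose that $\alpha p$ is replaced by an integrable kernel that is $C^1$ for $r>0$ and has positive slope at some $r_1$. Take $\D_{in}$ supported in a sufficiently small ball. On the shell $\ell=r_1$, with $\beta=0$, we then have $\D_r=\eta_r=\sigma=0$ and $g_r>0$ at $t_{in}$. By Eq.~\eqref{grad}, $\D_r$ immediately becomes positive there in any regular solution. This is consistent with the ridges found in Ref.~\cite{MS} for a negative Yukawa amplitude.

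\subsection{Rate of Decrease}

Assume that the data have width $w$. We bound the logarithmic gradient by a maximum principle, in the spirit of differential Harnack inequalities~\cite{LY}. With $W$ as in Eq.~\eqref{main}, set
\begin{equation}
\Lambda=W^{-2}\,,\qquad Tf=f_r+\Lambda rf\,,\qquad E=T\D\,,\qquad F=T\eta\,.
\end{equation}
The functions $E$ and $F$ are bounded below, and they are initially nonnegative by Eq.~\eqref{width}. Define $\N$ as in Eq.~\eqref{sign}. Since $\dot\Lambda/\Lambda=\frac53\eta_c-2H$, Eq.~\eqref{kin} implies
\begin{equation}
(Tf)^{\displaystyle\cdot}=T\dot f-v_r\,Tf+\big(\tfrac53\eta_c-\tfrac23\eta+\tfrac13\sigma\big)\Lambda rf\,.
\end{equation}
From Eqs.~\eqref{kin} and~\eqref{sys},
\begin{align}
T\dot\D&=(1+\D)F+\eta E-\Lambda r\eta\,\D\,,\nonumber\\
T\dot\eta&=-2v_rF+Tg+\Lambda r\big(-\tfrac13\eta^2+\tfrac43\sigma\eta+\tfrac23\sigma^2\big)-4\sigma^2/r\,.
\end{align}
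Consequently,
\begin{align}
\dot E&=(\eta-v_r)E+(1+\D)F+\big[\tfrac53(\eta_c-\eta)+\tfrac13\sigma\big]\Lambda r\,\D\,,\label{Eeq}\\
\dot F&=-3v_rF+Tg+\mathcal R\,,\label{Feq}\\
\mathcal R&:=\Lambda r\big(\tfrac53\eta_c\eta-\eta^2+\tfrac53\sigma\eta+\tfrac23\sigma^2\big)-4\sigma^2/r\,.
\end{align}

The last term in Eq.~\eqref{Eeq} is nonnegative, so $E$ obeys the first inequality in display~\eqref{sign}. For the nonlocal term in Eq.~\eqref{Feq}, Eqs.~\eqref{K1} and~\eqref{K2} give
\begin{equation}\label{Tp}
T(p*\D)\ge\K\D_r+\Lambda\,\K(r\D)=\K E\ge-\N\,,
\end{equation}
so that $Tg\ge-C\N$. It remains to prove that $\mathcal R\ge-C\N$. Because $\eta_c\ge\eta+\sigma$,
\begin{equation}\label{R}
\mathcal R\ge\Lambda r\big(\tfrac{10}{3}\sigma\eta+\tfrac23\sigma^2\big)-4\sigma^2/r\,,
\end{equation}
which is nonnegative if $\Lambda r^2\ge6$.

If $\Lambda r^2<6$, we integrate $(\eta\,e^{\Lambda r^2/2})_r\ge-e^3\N$ from $yr$ to $r$, where $0\le y\le1$, and find
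\begin{equation}
\eta(t,yr)\le\eta(t,r)\,e^{\Lambda r^2(1-y^2)/2}+e^3\N r\,.
\end{equation}
Averaging over the ball, we get
\begin{equation}
\sigma\le h(\Lambda r^2)\,\eta+e^3\N r\,,\qquad h(z):=3\int_0^1y^2e^{z(1-y^2)/2}\,dy-1\,.
\end{equation}
The function $h$ is convex and $h(0)=0$. Extending the integral to infinity shows that $h(6)<\frac14e^3\sqrt{\pi/3}-1<5$. Hence $h(z)\le5z/6$ on $[0,6]$ and
\begin{equation}
4\sigma^2/r\le\tfrac{10}{3}\Lambda r\,\sigma\eta+4e^3\sigma\N\,.
\end{equation}
By Eq.~\eqref{R}, $\mathcal R\ge-C\N$ in this case as well.

Both inequalities in display~\eqref{sign} therefore hold, and $E,F\ge0$. \emph{This proves Eq.~\eqref{main} for all data of width $w$ and $t_{in}<t<t_*$. In particular, for $r>0$,}
\begin{equation}\label{gauss}
\D_c\,e^{-r^2/2W^2}\le\D<\D_c\,,\qquad \eta_c\,e^{-r^2/2W^2}\le\eta<\eta_c\,.
\end{equation}
By Eq.~\eqref{Tp}, the effective dark matter obeys the corresponding bound $\rho_D\ge\rho_{D,c}\,e^{-r^2/2W^2}$.

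\subsection{Far Field}

We now drop assumption~\eqref{width}. Let $Y=S/\A$, and let $m=Y^3\av\D$ be the normalized excess mass within a shell. Conservation of mass says that $m+Y^3$ is constant along the shell. Furthermore, $\dot Y=-\frac13\av\eta Y$ and $\LL Y=-\frac13\av gY$. It follows that
\begin{equation}\label{m}
\dot m=Y^3\av\eta\,,\qquad\LL m=Y^3\av g-\frac{2\dot m^2}{3Y^3}\le\Gamma m\,,
\end{equation}
where we have used Eq.~\eqref{K3}. Initially $\dot m=\beta m$ and $m\le m_0:=3\int_0^\infty\D_{in}\,r^2dr$; for a Gaussian, $m_0=3\sqrt{\pi/2}\,\delta w^3$. The remark following Eq.~\eqref{int} yields, for all $t<t_*$,
\begin{equation}\label{mb}
m\le m_0\,\G\,,\qquad 0\le\dot m\le m_0\,\dot\G\,,\qquad \D\le\av\D\le m_0\,\G\,(\A/r)^3\,.
\end{equation}
As $\ell\to\infty$, $m$ increases to a finite limit $m_\infty(t)$. Since $\int p\,d^3x=1$, we have $Y^3\av g\to\Gamma m_\infty$, while $\dot m^2/Y^3\to0$. Dominated convergence in Eq.~\eqref{int} then shows that $m_\infty=m_0\G$ and $\dot m\to m_0\dot\G$. Thus
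\begin{equation}\label{eta}
\eta+\sigma\le C(1+\ell)^{-3}\,,\qquad\ell^3(\eta+\sigma)\to m_0\,\dot\G\,.
\end{equation}

Next, $U=\ln(1+\D)$ satisfies $U\le\D\le CU$, $\dot U=\eta$ and
\begin{equation}\label{U}
\LL U=\tfrac13\eta^2+\tfrac23\sigma^2+g\,.
\end{equation}
The bounded weights $\omega_n(\ell)=[\min(1+\ell,n)]^6$, $n\ge1$, obey $\omega_n(\ell)\le(1+|\ell-\ell'|)^6\,\omega_n(\ell')$. Since $S$ is bi-Lipschitz and $p$ has a sixth moment, $\sup\omega_ng\le C\sup\omega_nU$ with $C$ independent of $n$. The quadratic terms in Eq.~\eqref{U} are at most $C(1+\ell)^{-6}$. We apply Gronwall's inequality to $\sup\omega_n(U+\eta)$ and let $n\to\infty$ to obtain $\D+\eta\le C(1+\ell)^{-6}$. By Eq.~\eqref{eta}, $\ell^6$ times the quadratic terms therefore tends to $\frac23m_0^2\dot\G^2$.

Let $\mathcal T(t)$ be the solution of
\begin{equation}
\LL\mathcal T=\Gamma\mathcal T+\tfrac23\dot\G^2\,,\qquad\mathcal T(t_{in})=\dot{\mathcal T}(t_{in})=0\,,
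\end{equation}
which is positive for $t>t_{in}$, and put $\Delta(t)=\limsup_{\ell\to\infty}|\ell^6U-m_0^2\mathcal T|$. We may replace $U$ by $\D$ in this definition. A fixed displacement $\mathbf z$ changes the shell label by at most $C|\mathbf z|$. Fatou's lemma, with the majorant $C(1+|\mathbf z|)^6p(|\mathbf z|)$, thus gives $\limsup|\ell^6g-\Gamma m_0^2\mathcal T|\le\Gamma\Delta$. Equations~\eqref{int} and~\eqref{U} now imply $\Delta(t)\le C\int_{t_{in}}^t\Delta\,dt'$, so $\Delta=0$. \emph{At every epoch $t_{in}<t<t_*$ the contrast has the algebraic tail}
\begin{equation}\label{tail}
\D(t,r)\sim m_0^2\,\mathcal T(t)\,(\A/r)^6\,,\qquad r\to\infty\,.
\end{equation}
Its source is the square of the tidal shear, as in ordinary second-order perturbation theory~\cite{Pee}. Here the coefficient is exact, however large the central contrast may be.

\section{Growth of the Central Density Contrast}

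The shear vanishes at $r=0$, where Eq.~\eqref{sys} reduces to
\begin{equation}\label{cen}
\dot\D_c=(1+\D_c)\,\eta_c\,,\qquad\dot\eta_c=-2H\eta_c+\tfrac13\eta_c^2+4\pi G\bar\rho\,(1+\alpha k)\,\D_c\,.
\end{equation}
The rest of the profile enters only through $k(t):=(p*\D)_c/\D_c$, and $0<k<1$.

\subsection{General Kernel}

The function $y=(1+\D_c)^{-1/3}$ satisfies
\begin{equation}
\frac{d}{dt}(A^2\dot y)=-\frac{4\pi G\rho_0}{3A}\,\frac{(1+\alpha k)\,\D_c}{(1+\D_c)^{1/3}}\le-\frac cA\,,
\end{equation}
since $\D_c\ge\delta$. If $t_*$ were infinite, the $t^{2/3}$ growth of $A$ would give $\dot y\le-c/t$ for large $t$, which is incompatible with $y>0$. \emph{Hence $t_*$ is finite for every $\delta>0$, and $\D_c$ increases to infinity as $t\to t_*$.}

For data of width $w$, Eq.~\eqref{gauss} gives the sharper bound
\begin{equation}\label{k}
\kappa(W)\le k<1\,,\qquad\kappa(W):=\int p\,e^{-r^2/2W^2}\,d^3x\,.
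\end{equation}
Let $\D_{TH}$ be the top-hat solution, obtained from Eq.~\eqref{cen} with $k=1$ and the same initial values. The right side of each equation increases with the other unknown, so the standard comparison theorem gives $\D_c\le\D_{TH}$ as long as the latter is finite. On a closed interval of such times, $W\ge cw$, and $1-k=O(w^{-2})$ by Eqs.~\eqref{ker} and~\eqref{k}. It follows from continuous dependence that $0\le\D_{TH}-\D_c\le Cw^{-2}$. This establishes the approach to a terminal value with increasing width reported in Fig.~4 of Ref.~\cite{CM2}.

\subsection{Kernel with $a_0=0$}

The computations of Ref.~\cite{CM2} have $a_0=0$ and $\hat w:=\mu_0w\ge1$. In this case the lower bound can be made explicit. The function $4\pi r^2p=\frac12\mu_0(1+\mu_0r)e^{-\mu_0r}$ is decreasing, and rescaling $r$ by $W$ shows that $\kappa(W)/W$ is decreasing too. Since $(1+\D_c)^{-1}\le W/(w\A)\le1$, we have
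\begin{equation}\label{k2}
(1+\D_c)\,k\ge\kappa(w\A)\,.
\end{equation}

To estimate the right side, let $z=\hat w\A\ge1$ and $j_n=\int_0^\infty u^ne^{-u-u^2/2z^2}du$. Integration by parts gives $j_0+j_1/z^2=1$, $j_1+j_2/z^2=j_0$ and $j_2\le2j_1$. Therefore $j_1\ge z^2/(z^2+3)$ and
\begin{equation}\label{eps}
\kappa(w\A)=\frac{j_0+j_1}{2}=\frac{1+(1-z^{-2})j_1}{2}\ge1-\epsilon\,,\qquad\epsilon:=\frac{2}{3+\hat w^2\A^2}\,.
\end{equation}
According to Eq.~\eqref{cen}, $\LL\D_c=(1+\D_c)(\frac43\eta_c^2+g_c)$. Equations~\eqref{k2} and~\eqref{eps} thus imply $\LL\D_c\ge(1-\epsilon)\,\Gamma\,\D_c$.

Fix $t_1<t_*$ and let $\chi$ solve $\LL\chi=\Gamma\chi$ with $\chi(t_1)=0$ and $\dot\chi(t_1)=-1$. Then $\chi>0$ for $t<t_1$, and by Eq.~\eqref{bg}
\begin{equation}
\frac{d}{dt}\Big[A^{1/2}\big(\dot\chi+\tfrac32H\chi\big)\Big]=\tfrac34(\mathbb I-1)H^2A^{1/2}\chi\ge0\,.
\end{equation}
Hence $-\dot\chi\ge\frac32H\chi$ for $t\le t_1$. The Wronskian $\Omega=A^2(\dot\D_c\chi-\D_c\dot\chi)$ is therefore at least $\frac32HA^2\D_c\chi$, and
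\begin{equation}
\dot\Omega\ge-\epsilon\,\Gamma A^2\D_c\chi\ge-(\varpi+1)\,\epsilon H\,\Omega\,.
\end{equation}
We have $\int_{t_{in}}^\infty\epsilon H\,dt=\frac13\ln(1+3/\hat w^2)$ and $\Omega(t_1)=A^2(t_1)\D_c(t_1)$. Moreover, $\Omega(t_{in})\ge\delta A^2(t_1)\G(t_1)$, because $\dot\D_c(t_{in})\ge\beta\delta$ and the Wronskian of $\G$ and $\chi$ is constant. \emph{We conclude that for all $t<t_*$}
\begin{equation}\label{low}
\D_c(t)\ge\Big(1+\frac{3}{\hat w^2}\Big)^{-(\varpi+1)/3}\,\delta\,\G(t)\,.
\end{equation}
The enhanced growth derived in Ref.~\cite{CM2} for very wide perturbations therefore survives, up to a fixed factor, when the width is only $\mu_0^{-1}$.

For the parameters of Fig.~4 of that paper, $\varpi=1/2$ and $\hat w\ge4$, the factor exceeds $0.91$. For those of its Fig.~5, $\varpi=2$ and $\hat w=1$, it equals $1/4$. In the latter case $\tilde\alpha_0=11$, $A(t_{in})=10^{-3}$, $\delta=10^{-5}$ and $\beta=0$. The rate $f=d\ln\G/d\ln A$ obeys $df/d\ln A=\frac12\mathbb I(3+f)-f-f^2$. For $A\le1/2$ we have $\mathbb I\ge135/47$, and the equation for $\G$ with this constant value has exponents $2.305\ldots$ and $-1.869\ldots$. Comparison gives $\G>0.44\times500^{2.3}>7\times10^5$ and $f>2$ at $A=1/2$. From there to $A=1$, the bound $\mathbb I\ge18/7$ keeps $f\ge2$, so $\delta\G>28$ today. By Eq.~\eqref{low}, the central contrast passes $7$ before the present epoch. This exceeds the threshold of five adopted for structure formation in Ref.~\cite{CM2}.

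\section{Collapse}

In this section constants are independent of $t<t_*$ and of the shell. We write $f_1\asymp f_2$ when the ratio $f_1/f_2$ lies between two such constants.

\subsection{Central Singularity}

By Eq.~\eqref{mb}, $\int\D\,d^3x$ stays bounded up to $t_*$. Splitting the convolution at a radius $r_1$ and using Eq.~\eqref{ker}, we find $(p*\D)_c\le C(\D_cr_1+r_1^{-2})$. The choice $r_1=\D_c^{-1/3}$ gives $\rho_{D,c}\le C\rho_c^{2/3}$.

The quantity $X=\av\rho^{-1/3}$ is proportional to $S$ along each shell, with $S\asymp\ell X$. Hence
\begin{equation}\label{X}
\ddot X=-\frac{4\pi G}{3}\av{\rho+\rho_D}\,X\,.
\end{equation}
Its central value $x=\rho_c^{-1/3}$ is concave in $t$ and tends to zero, so $\dot x<0$ near $t_*$. We have
\begin{equation}\label{x}
\ddot x=-\frac{4\pi G}{3x^2}\,[1+O(x)]\,,\qquad\dot x^2=\frac{8\pi G}{3x}\,[1+O(x|\ln x|)]\,,
\end{equation}
where the second relation is the integral of the first. \emph{One more integration gives}
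\begin{equation}
\rho_c\sim\frac{1}{6\pi G\,(t_*-t)^2}\,,\qquad\frac{\rho_{D,c}}{\rho_c}\to0\qquad(t\to t_*)\,.
\end{equation}
The last stage of the collapse is thus governed by the unmodified constant $G$.

To follow the other shells, we use $s=-\ln x$ as time and put $\zeta=X/x-1$. For $\ell>0$, $\zeta>0$ and $\dot\zeta=\frac13(1+\zeta)(\eta_c-\av\eta)>0$. Equation~\eqref{X} implies
\begin{equation}
\ddot\zeta+\frac{2\dot x}{x}\dot\zeta=\frac{4\pi G\rho_c}{3}\,[\phi(\zeta)+(1+\zeta)\psi]\,,
\end{equation}
where
\begin{equation}
\phi(\zeta)=1+\zeta-(1+\zeta)^{-2}\,,\qquad\psi=\frac{\rho_{D,c}-\av{\rho_D}}{\rho_c}\ge0\,.
\end{equation}
Note that $\zeta\le\phi\le3\zeta$ and $\phi=3\zeta+O(\zeta^2)$. Let $\Xi=\zeta+\zeta_s$. In view of Eq.~\eqref{x}, there is an $s_0$ such that for $s\ge s_0$
\begin{equation}\label{z}
\zeta_{ss}=\tfrac12\zeta_s+\tfrac12\phi(\zeta)+\Psi+O(e^{-s/2})\,\Xi\,,\qquad0\le\Psi\le(1+\zeta)\psi\,.
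\end{equation}

The combination $\Upsilon=\zeta_s+\zeta/2$ lies between $\Xi/2$ and $\Xi$, and Eq.~\eqref{z} gives $\Upsilon_s\ge(1-Ce^{-s/2})\Upsilon$. For $s\ge s_1\ge s_0$, therefore,
\begin{equation}\label{Xi}
\Xi(s)\ge c\,e^{s-s_1}\,\Xi(s_1)\,.
\end{equation}
Since $Y$ decreases in time, $X$ has a limit at $t_*$. Integrating $(e^{s/2}\zeta)_s=e^{s/2}\Upsilon$, we obtain
\begin{equation}\label{Xs}
X(t_*,\ell)=\lim_{s\to\infty}e^{-s}\zeta\ge c\,e^{-s_1}\,\Xi(s_1,\ell)>0\,.
\end{equation}
Thus $\av\rho$ stays bounded on and outside any given shell, and so do $\rho\le\av\rho$ and $\rho_D\le\av{\rho_D}\le\alpha\av\rho$. As at the end of Appendix~\ref{app}, $\partial S/\partial\ell$ then has a finite positive limit there. \emph{Only the center becomes singular at $t_*$, and no shells cross up to and including that time.}

\subsection{Final Profile}

Suppose that the data have width $w$ and that $\delta-\D_{in}(r)\ge cr^2$ for small $r$, as is true of a Gaussian. Then $\Xi(s_0,\ell)\asymp\ell^2$ for small $\ell$. The lower bound holds because $\zeta$ increases in time, and the upper bound follows from Eq.~\eqref{gauss}. Let $s_\ell$ be the first time after $s_0$ at which $\Xi=1$. Equation~\eqref{Xi} shows that $s_\ell$ exists and that $\int_{s_0}^{s_\ell}\Xi\,ds\le C$. On $[s_0,s_\ell]$, Eq.~\eqref{z} reads
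\begin{equation}\label{lnXi}
(\ln\Xi)_s=\tfrac32+O(e^{-s/2}+\Xi)+\Psi/\Xi\,.
\end{equation}

Dropping the nonnegative last term, we get $\Xi\ge c\,\ell^2e^{3s/2}$ and so $e^{-s_\ell}\ge c\,\ell^{4/3}$. Equation~\eqref{Xs} with $s_1=s_\ell$ gives $S(t_*,\ell)\ge c\,\ell^{7/3}$. The same bound holds at earlier times, since $Y$ decreases. The mass within a small radius $r$ is thus at most $Cr^{9/7}$, and by monotonicity $\rho\le C(1+r^{-12/7})$ for all $r$ and $t<t_*$. This improves our estimate of the effective dark matter to
\begin{equation}
\rho_{D,c}\le C\int_0^\infty e^{-\nu r}\min\big(\rho_c,\,1+r^{-12/7}\big)\,dr\le C\rho_c^{5/12}\,.
\end{equation}

We can now restore the last term in Eq.~\eqref{lnXi}. The Gaussian bound on $\rho_D$ implies $\psi\le\frac12\Lambda S^2\rho_{D,c}/\rho_c$. On $[s_0,s_\ell]$ we have $\Lambda\le Ce^{5s}$, $S\le C\ell e^{-s}$ and $\rho_{D,c}/\rho_c\le Ce^{-7s/4}$. Hence $\Psi\le C\ell^2e^{5s/4}$ and $\Psi/\Xi\le Ce^{-s/4}$, which is integrable. It follows that $\Xi\asymp\ell^2e^{3s/2}$ and $e^{-s_\ell}\asymp\ell^{4/3}$. Since $Y$ decreases, $S(t_*,\ell)\le C\ell e^{-s_\ell}$.

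Altogether $S(t_*,\ell)\asymp\ell^{7/3}$, and the mass within radius $r$ at time $t_*$ is $M(r)\asymp r^{9/7}$. For a decreasing density and any $L>1$,
\begin{equation}
\frac{M(Lr)-M(r)}{L^3}\le\frac{4\pi}{3}\,r^3\rho\le M(r)\,.
\end{equation}
\emph{Taking $L$ large and fixed, we find}
\begin{equation}
\rho(t_*,r)\asymp r^{-12/7}\qquad(r\to0)\,.
\end{equation}
Penston's exponent~\cite{Pen} is therefore unchanged by the nonlocal coupling, even for the most singular kernel, $a_0=0$.

\subsection{Interpretation of the Results}

While $\D_c\le5$, Eq.~\eqref{main} gives $W>0.22\,w\A$. For $\hat w=4$ and $\A=10^3$, for example, such a contrast varies by less than $0.11\%$ over $\mu_0r\le40$, which is the whole domain of Fig.~4 of Ref.~\cite{CM2}. The eventual decay is described by Eqs.~\eqref{mb} and~\eqref{tail}.

The formula for $W$ contains no reference to the kernel, and the proof of the Gaussian lower bound also applies when $\alpha=0$. The stretching of the initial profile by the Hubble flow thus suffices to explain the slow decrease. The outward attraction of exterior matter invoked in Ref.~\cite{CM2} is present, but it never reverses the infall relative to the background. Indeed, by Eq.~\eqref{K3} the nonlocal part of the peculiar acceleration $-\frac13r\av g$ points inward on every shell and is at most $\alpha$ times the Newtonian part. At the center, the violation of the shell theorem amounts to replacing $\alpha$ by $\alpha k$, and Eqs.~\eqref{k} and~\eqref{low} limit the resulting loss of growth.

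These conclusions concern spherical, pressureless motion up to $t_*$. The formation of a virialized object lies beyond the dust model.

\appendix

\section{Existence and Regularity}\label{app}

Let $\mathcal B$ be the Banach space of $C^1$ functions $S(\ell)$ on $[0,\infty)$ such that $S(0)=0$ and $J:=\partial S/\partial\ell$ has a finite limit at infinity, with norm $\sup|J|$. By a solution we mean a $C^2$ curve in the open subset where $\inf J>0$. Put $R=S/\ell$, and let $\varrho$ and $\varrho_D$ be the two densities as functions of $\ell$. With $\rho_{in}$ the initial density, Eq.~\eqref{EP} is equivalent to $\varrho=\rho_{in}/(R^2J)$ and $\ddot S=-\frac{4\pi G}{3}\mathbb BS$, where
\begin{equation}
\mathbb B=R^{-3}\av{\rho_{in}}(\ell)+\av{\rho_D}(t,S)\,,\qquad\av{\rho_D}(t,S)=R^{-3}\av{\varrho_DR^2J}(\ell)\,.
\end{equation}
Division by $\ell$ and differentiation in $\ell$ give, respectively,
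\begin{equation}\label{RJ}
\ddot R=-\frac{4\pi G}{3}\,\mathbb B\,R\,,\qquad\ddot J=-4\pi G\big(\varrho+\varrho_D-\tfrac23\mathbb B\big)J\,.
\end{equation}

We first show that the acceleration is locally Lipschitz on $\mathcal B$. The right side of the equation for $J$ is continuous in $\ell$ and has a limit at infinity. Only its dependence on $S$ through $\varrho_D$ requires an argument. With $\mathbf x(\boldsymbol\ell)=R\,\boldsymbol\ell$,
\begin{equation}
\varrho_D(\ell)=\alpha\int p\big(|\mathbf x(\boldsymbol\ell)-\mathbf x(\boldsymbol\ell')|\big)\,\rho_{in}(\ell')\,d^3\ell'\,.
\end{equation}
The Jacobian matrix of $\mathbf x$ is symmetric, with eigenvalues $J$, $R$, $R$, all at least $\inf J$. If $\|\tilde S-S\|\le\varepsilon\inf J$ with $\varepsilon\le1/2$, every distance in this integral therefore changes by a factor between $1-\varepsilon$ and $1+\varepsilon$. Since $p$ is decreasing and has unit integral,
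\begin{equation}
|\tilde\varrho_D-\varrho_D|\le\alpha\,\big[(1-\varepsilon)^{-3}-(1+\varepsilon)^{-3}\big]\sup\varrho\le C\varepsilon\,.
\end{equation}
The acceleration is thus bounded and uniformly locally Lipschitz on each set $c\le J\le C$. The Picard--Lindel\"of theorem provides a unique maximal solution, which can be continued as long as it stays in such a set. At $\ell=\infty$ we have $J=R$ and $\varrho_D=\alpha\varrho$, so Eq.~\eqref{RJ} becomes the background equation. Hence $J$ and $R$ tend to $\A$, and their time derivatives tend to $\dot\A$.

For the regularity on $[t_{in},t_1]$, regard Eq.~\eqref{RJ} as an ordinary differential system for $(R,J)$ with parameter $\ell$. The parameter enters through the initial values, $\rho_{in}$ and $\av{\rho_{in}}$, all of which have bounded continuous derivatives, and through $\rho_D(t,S(t,\ell))$ and $\av{\rho_D}(t,S(t,\ell))$. Let $\theta(t,u)$ be the modulus of continuity of $(R,J)$ for increments of $\ell$ up to $u$. Neither convolution with $p$ nor averaging over balls increases a modulus of continuity. Such moduli are subadditive and $S$ is bi-Lipschitz, so the last two coefficients have modulus at most $C[u+\theta(t,u)]$. Consequently,
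\begin{equation}
\theta(t,u)\le Cu+C\int_{t_{in}}^t\theta(t',u)\,dt'\,,
\end{equation}
and $\rho$ is Lipschitz in space, uniformly in time.

It follows that $\nabla\rho_D=\alpha\,p*\nabla\rho$ is bounded and equicontinuous in space, because translations are continuous in $L^1$. As $\rho_D$ is continuous in time, $\nabla\rho_D$ is jointly continuous. All the coefficients therefore have bounded continuous derivatives in $\ell$. By differentiable dependence on a parameter, so do $R$, $J$ and their first two time derivatives. Since $v/r=\dot R/R$ and $v_r=\dot J/J$, this is the regularity stated in Section II.

Finally, suppose that $t_*<\infty$ and $\rho$ remains bounded. Then Eq.~\eqref{RJ} may be read as a pair of linear equations with bounded coefficients, so $R$, $J$ and their time derivatives are bounded. The relation $R^2J=\rho_{in}/\varrho$ bounds $J$ away from zero. The solution would then extend beyond $t_*$, which is a contradiction.

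\end{document}
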